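\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{giuga}{Giuga's Criterion}
\title{COUNTING THE COUNTEREXAMPLES TO GIUGA'S CONJECTURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Giuga's conjecture asserts that no composite $n$ satisfies
$1^{n-1}+\cdots+(n-1)^{n-1}\equiv-1\pmod n$. Luca, Pomerance and Shparlinski showed that there are $O(x^{1/2}/(\log x)^2)$ counterexamples up to $x$. We reduce this to $x^{1/2}/L(x)^{1/2+o(1)}$, where $L(x)=x^{\log\log\log x/\log\log x}$, which is the square root of the standard upper bound for the Carmichael numbers. For counterexamples with at most $(\log x)^\alpha$ prime factors, where $0<\alpha<1$, we save a power of $x$ and obtain the bound $x^{1/(3-\alpha)+o(1)}$.
\end{abstract}

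\maketitle

\section{Introduction}
By Fermat's little theorem, every prime $n$ satisfies
\begin{equation}\label{cong}
\sum_{j=1}^{n-1}j^{n-1}\equiv-1\pmod n.
\end{equation}
Giuga \cite{Giuga} conjectured in 1950 that no composite number does. An equivalent form, due to Agoh \cite{Agoh}, is that the congruence $nB_{n-1}\equiv-1\pmod n$ for the Bernoulli numbers characterizes the primes. The conjecture is open. Extending computations in \cite{BBBG}, Borwein, Maitland and Skerritt \cite{BMS} found that a counterexample would have more than $19{,}000$ digits.

The congruence can be tested one prime at a time. If $p$ is a prime dividing $n$ and $e\geq1$, then
\begin{equation}\label{powersum}
\sum_{j=1}^{n-1}j^e\equiv
\begin{cases}-n/p \pmod p&\text{if }p-1\mid e,\\
0\pmod p&\text{otherwise.}\end{cases}
\end{equation}
Taking $e=n-1$ gives the following description of the counterexamples.

\begin{giuga}
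A composite $n$ satisfies \eqref{cong} if and only if, for every prime $p\mid n$, both $p^2\mid n-p$ and $p-1\mid n-1$.
\end{giuga}

Composite numbers satisfying the first of these conditions are called \emph{Giuga numbers}. They are squarefree, and the first three are $30$, $858$ and $1722$. For squarefree composite $n$, the second condition says that $n$ is a Carmichael number. It can be written as $\lambda(n)\mid n-1$, where $\lambda$ is Carmichael's function; at a squarefree integer $d$ this is the least common multiple of the numbers $p-1$ with $p\mid d$. We call the composite solutions of \eqref{cong} \emph{strong Giuga numbers}, and write $G(x)$ for the number of them up to $x$.

Tipu \cite{Tipu} proved that $G(x)\ll x^{1/2}\log x$. The strongest earlier bound that we know of is that of Luca, Pomerance and Shparlinski \cite{LPS},
\begin{equation}\label{old}
G(x)\ll\frac{x^{1/2}}{(\log x)^2}.
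\end{equation}
For the Carmichael numbers up to $x$ one has the upper bound $x/L(x)^{1+o(1)}$ (see Pomerance \cite{Pseudo}), where
\[
L(x)=\exp\left(\frac{\log x\,\log\log\log x}{\log\log x}\right).
\]

We show that $G(x)\leq x^{1/2}/L(x)^{1/2+o(1)}$. Thus the saving of two logarithms in \eqref{old} is replaced by one which exceeds $\exp((\log x)^{1-\epsilon})$ for every $\epsilon>0$. We also obtain exponents below $1/2$ for the counterexamples with $\lambda(n)>x^\epsilon$, and for those with at most $(\log x)^{1-\epsilon}$ prime factors. Finally, we extend the main bound to a wider family introduced by Grau and Oller-Marc\'en \cite{Grau}. The proofs are elementary and unconditional. They do not decide Giuga's conjecture itself.

Throughout, $x$ is large, $p$ and $q$ denote primes, $\omega(n)$ is the number of distinct prime factors of $n$, and $\ell=2\log x$. Note that $\omega(n)\leq\ell$ for all $n\leq x$.

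\section{The Upper Bound}

\begin{theorem}\label{main}
As $x\to\infty$,
\[
G(x)\leq\frac{x^{1/2}}{L(x)^{1/2+o(1)}}.
\]
\end{theorem}

A Giuga number $n\leq x$ is determined by any one of its divisors exceeding $x^{1/2}$. When $n$ is strong and $\lambda(n)$ is large, we will find a much smaller divisor which still determines $n$. When $\lambda(n)$ is small, we will show that there are few candidates for a divisor near $x^{1/2}$.

We need two elementary facts. Counting solutions through a divisor of prescribed size goes back to Pomerance's work on Lehmer's totient problem \cite{Lehmer}, and Lemma \ref{dense} adapts his argument. The induction which ends its proof is the usual one for integers with dense divisors, as in Tenenbaum \cite{Tenenbaum}.

\begin{lemma}\label{class}
The Giuga numbers divisible by a given integer $d$ lie in one residue class modulo $d^2$. The strong Giuga numbers divisible by $d$ lie in one residue class modulo $d^2\lambda(d)$.
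\end{lemma}
\begin{proof}
Let $n$ and $n'$ be Giuga numbers divisible by $d$. Then $d$ is squarefree and $n\equiv p\equiv n'\pmod{p^2}$ for each $p\mid d$, so $d^2\mid n-n'$. If both are strong, then also $n\equiv1\equiv n'\pmod{\lambda(d)}$. The two moduli are coprime, because $d\mid n$ and $\lambda(d)\mid n-1$.
\end{proof}

\begin{lemma}\label{dense}
Let $n=p_1\cdots p_r\leq x$ be a Giuga number, with $p_1<\cdots<p_r$, and put $m_j=p_1\cdots p_j$. If $0\leq j\leq r$ and $1\leq t\leq m_j$, then $m_j$ has a divisor in $[t,\ell t]$.
\end{lemma}
\begin{proof}
The integer $\sum_i n/p_i-1$ is divisible by every $p_i$, so
$h=\sum_i1/p_i-1/n$ is an integer. For $0\leq j<r$ we have
\[
h-\sum_{i\leq j}\frac1{p_i}=\sum_{i>j}\frac1{p_i}-\frac1n.
\]
The left side is an integer multiple of $1/m_j$. The right side is positive, since $n$ is composite, and is less than $r/p_{j+1}$. Hence $p_{j+1}\leq\ell m_j$.

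We now use induction on $j$, the case $j=0$ being trivial. Suppose that the assertion holds for $j$, and let $1\leq t\leq m_{j+1}$. If $t\leq m_j$, a divisor of $m_j$ will do. If $m_j<t<p_{j+1}$, then $p_{j+1}$ lies in $[t,\ell t]$. If $t\geq p_{j+1}$, we take a divisor of $m_j$ in $[t/p_{j+1},\ell t/p_{j+1}]$ and multiply it by $p_{j+1}$.
\end{proof}

The case of large $\lambda(n)$ gives a bound of independent interest.

\begin{theorem}\label{large}
Uniformly for $1\leq y\leq x$, the number of strong Giuga numbers $n\leq x$ with $\lambda(n)>y$ is $O(x^{1/2}y^{-1/18}\log x)$.
\end{theorem}
\begin{proof}
Say that a divisor $d$ of $n$ \emph{determines} $n$ if $d^2\lambda(d)\geq x$. By Lemma \ref{class}, no other strong Giuga number up to $x$ is then divisible by $d$. Consequently, for any $T$, at most $T$ of our integers are determined by a divisor $d\leq T$. Put $z=y^{1/9}$, and let $P$ be the largest prime factor of $n$.

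Suppose first that $P-1\geq z$. The positive integer $n-P$ is divisible by both $P^2$ and $P-1$, so
\begin{equation}\label{cube}
P^2(P-1)<x.
\end{equation}
Thus $t=P^{-1}(x/(P-1))^{1/2}$ exceeds $1$. If $t>n/P$, then $n<(x/z)^{1/2}$. Otherwise Lemma \ref{dense}, with $j=r-1$, provides a divisor $e$ of $n/P$ in $[t,\ell t]$. The number $d=eP$ satisfies
\[
d^2\lambda(d)\geq t^2P^2(P-1)=x,\qquad d\leq\ell(x/z)^{1/2}.
\]
The number of $n$ in this case is therefore at most
\[
(\ell+1)(x/z)^{1/2}\ll x^{1/2}y^{-1/18}\log x.
\]

Suppose next that $P-1<z$, so that all prime factors of $n$ are below $2z$. Multiply these primes together one at a time, starting a new product whenever the current one exceeds $x^{1/3}$. This can happen at most twice, so we obtain a factorization $n=e_1e_2e_3$ with $1\leq e_i\leq2zx^{1/3}$. Since
$y<\lambda(n)\leq\lambda(e_1)\lambda(e_2)\lambda(e_3)$, one of the factors, say $e$, has $\lambda(e)>y^{1/3}$.

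Let $D=x^{1/2}y^{-1/6}$. Then $D\geq x^{1/3}$, and so $e\leq2zD$. If $n\geq D$, we adjoin prime factors of $n/e$ to $e$, if any are needed, until the product is at least $D$. This produces $d$ with
\[
e\mid d,\qquad d\mid n,\qquad D\leq d\leq2zD.
\]
Since $d^2\lambda(d)\geq D^2y^{1/3}=x$, this divisor determines $n$. Including the integers $n<D$, the second case contributes at most
$D+2zD\ll x^{1/2}y^{-1/18}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G'(x,y)$ be the number of Giuga numbers $n\leq x$, strong or not, with $\lambda(n)\leq y$. We will prove that
\begin{equation}\label{small}
G'(x,y)\leq\frac{x^{1/2}}{L(x)^{1/2+o(1)}}\qquad\text{whenever }y=x^{o(1)}.
\end{equation}
The theorem follows on taking $y=L(x)^9$ in \eqref{small} and in Theorem \ref{large}.

Write $S(t,y)$ for the number of squarefree $d\leq t$ with $\lambda(d)\leq y$, and set $t=\ell x^{1/2}$. The integers $n<x^{1/2}$ counted by $G'(x,y)$ are themselves counted by $S(t,y)$. By Lemma \ref{dense}, each of the others has a divisor $d$ in $[x^{1/2},t]$. This divisor is squarefree and has $\lambda(d)\leq y$, and by Lemma \ref{class} it divides only one Giuga number up to $x$. Hence
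\begin{equation}\label{reduce}
G'(x,y)\leq2S(t,y).
\end{equation}

\begin{lemma}\label{lambda}
Fix $0<\epsilon<1/4$. For all sufficiently large $t$,
\[
S(t,t^{\epsilon^2})\leq\frac{t}{L(t)^{1-4\epsilon}}.
\]
\end{lemma}

Assume the lemma for the moment. With $t=\ell x^{1/2}$ we have $L(t)=L(x)^{1/2+o(1)}$ and $\ell=L(x)^{o(1)}$. Also $y\leq t^{\epsilon^2}$ once $x$ is large. So \eqref{reduce} gives
\[
G'(x,y)\leq x^{1/2}L(x)^{-1/2+2\epsilon+o(1)},
\]
and \eqref{small} follows because $\epsilon$ is arbitrary.

We turn to the proof of Lemma \ref{lambda}. Upper bounds for the number of integers with small $\lambda$ are given, in much wider ranges, by Friedlander, Pomerance and Shparlinski \cite{FPS} and by Pollack \cite{Pollack}. We include a direct argument for the case needed here. The application of Rankin's trick, with the choice of $\delta$ and the estimate \eqref{divsum} below, follows Pomerance \cite{Pseudo} and McNew \cite[Lemma 1]{McNew}. Summing over all possible values of $\lambda(d)$ would cost too much, so we first extract a small divisor of $d$ which accounts for most of each $p-1$.

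Let $d$ be counted by $S(t,t^{\epsilon^2})$. Start with $d_0=1$. As long as some prime $p\mid d/d_0$ satisfies $\lambda(d_0p)\geq p^\epsilon\lambda(d_0)$, replace $d_0$ by $d_0p$. When the process stops we have
\[
d_0^{\,\epsilon}\leq\lambda(d_0)\leq t^{\epsilon^2},
\]
and so $d_0\leq t^\epsilon$. Put $c=\lambda(d_0)$. For a prime $p\mid d/d_0$, the ratio $\lambda(d_0p)/\lambda(d_0)$ equals $(p-1)/\gcd(p-1,c)$. Every such prime therefore belongs to the set
\[
\mathcal P_c=\{p:\ p-1=ab\text{ for some }a\mid c\text{ and some integer }b<p^\epsilon\}.
\]

Let
\[
\delta=\frac{\log\log\log t}{\log\log t},\qquad s=1-\delta+2\epsilon\delta,
\]
so that $t^\delta=L(t)$. For $p\in\mathcal P_c$, with $a$ and $b$ as above,
\[
p^{-s}=p^{\delta-1}p^{-2\epsilon\delta}\leq(ab)^{\delta-1}b^{-2\delta}
=a^{\delta-1}b^{-1-\delta}.
\]
Summing over $a$ and $b$ gives
\begin{equation}\label{primesum}
\sum_{p\in\mathcal P_c}p^{-s}\leq\left(1+\frac1\delta\right)\sum_{a\mid c}a^{\delta-1}.
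\end{equation}

To bound the last sum, put $Y=2\log t$, and note that $Y^\delta\leq2\log\log t$. For large $t$ the product of the primes up to $Y$ exceeds $t\geq c$, so $\omega(c)\leq\pi(Y)$. We use Mertens' estimate for the primes up to $Y^{1/2}$, and Chebyshev's estimate with partial summation for the rest. This gives
\[
\sum_{q\mid c}q^{\delta-1}\leq\sum_{q\leq Y}q^{\delta-1}
\ll Y^{\delta/2}\log\log Y+\frac{Y^\delta}{\delta\log Y}
\ll\frac{\log\log t}{\log\log\log t}.
\]
Hence, uniformly for $c\leq t$,
\begin{equation}\label{divsum}
\sum_{a\mid c}a^{\delta-1}\leq\prod_{q\mid c}\left(1-q^{\delta-1}\right)^{-1}\leq(\log t)^{o(1)}.
\end{equation}
Since $1/\delta\leq\log\log t$, the left side of \eqref{primesum} is also at most $(\log t)^{o(1)}$.

For a given $d_0$, the number of choices for the squarefree cofactor $d/d_0\leq t/d_0$ is thus at most
\[
\left(\frac t{d_0}\right)^{s}\prod_{p\in\mathcal P_c}\left(1+p^{-s}\right)
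\leq\left(\frac t{d_0}\right)^{s}\exp\left((\log t)^{o(1)}\right)
=\frac{t\,d_0^{-s}}{L(t)^{1-2\epsilon+o(1)}},
\]
uniformly in $d_0$. Finally,
\[
\sum_{d_0\leq t^\epsilon}d_0^{-s}\leq t^{\epsilon\delta}\sum_{d_0\leq t}\frac1{d_0}
\leq L(t)^\epsilon(1+\log t).
\]
Therefore $S(t,t^{\epsilon^2})\leq t/L(t)^{1-3\epsilon+o(1)}$. This proves the lemma, and with it the theorem.
\end{proof}

\section{Bounds for counterexamples with few prime factors}
Integers with few prime factors seldom share a value of $\lambda$. For such integers we can save a power of $x$ with no assumption on $\lambda(n)$. Let $G_\alpha(x)$ count the strong Giuga numbers $n\leq x$ with $\omega(n)\leq(\log x)^\alpha$.

\begin{theorem}\label{few}
For each fixed $0<\alpha<1$, as $x\to\infty$,
\[
G_\alpha(x)\leq x^{\frac1{3-\alpha}+o(1)}.
\]
In particular, at most $x^{1/3+o(1)}$ strong Giuga numbers up to $x$ have $(\log x)^{o(1)}$ prime factors.
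\end{theorem}
\begin{proof}
Fix $s$ with $\alpha<s<1$, and let $R=\lfloor(\log x)^\alpha\rfloor$. An integer $c\leq x$ has at most $\ell$ prime factors, so
\[
\sum_{q\mid c}q^{-s}\leq\sum_{j\leq\ell}j^{-s}\ll_s(\log x)^{1-s}.
\]
It follows that
\[
\sum_{p-1\mid c}p^{-s}\leq\sum_{a\mid c}a^{-s}
\leq\prod_{q\mid c}\left(1-q^{-s}\right)^{-1}
\leq\exp\left(O_s\left((\log x)^{1-s}\right)\right).
\]
Hence the number of squarefree $d\leq t$ with $\omega(d)\leq R$ and $\lambda(d)=c$ is at most
\begin{equation}\label{fibre}
t^s\Bigl(1+\sum_{p-1\mid c}p^{-s}\Bigr)^R
\leq t^s\exp\left(O_s\left((\log x)^{1-s+\alpha}\right)\right)=t^sx^{o(1)},
\end{equation}
uniformly for $c\leq x$ and $t\geq1$.

Put $D=x^{1/(3-s)}$. By Lemma \ref{dense}, each $n\geq D$ counted by $G_\alpha(x)$ has a divisor $d$ in $[D,\ell D]$. This divisor is squarefree, with $\omega(d)\leq R$ and $\lambda(d)\leq x$. By Lemma \ref{class}, it divides at most $1+x/(D^2\lambda(d))$ strong Giuga numbers up to $x$. Grouping the divisors according to $c=\lambda(d)$ and applying \eqref{fibre}, we find that
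\[
G_\alpha(x)\leq D+\ell D+\frac{x}{D^2}\,(\ell D)^sx^{o(1)}\sum_{c\leq x}\frac1c.
\]
Since $xD^{s-2}=D$, the right side is $x^{1/(3-s)+o(1)}$. The result follows because $s$ may be taken arbitrarily close to $\alpha$.
\end{proof}

\section{$k$-Strong Giuga Numbers}
Following Grau and Oller-Marc\'en \cite{Grau}, call a composite $n$ a \emph{$k$-strong Giuga number} if
\[
\sum_{j=1}^{n-1}j^{k(n-1)}\equiv-1\pmod n.
\]
By \eqref{powersum}, this holds exactly when $n$ is a Giuga number and $\lambda(n)\mid k(n-1)$. The case $k=1$ is Giuga's. For other $k$ there can be solutions; for instance, $30$ is $4$-strong. The bound of Theorem \ref{main} persists even if we allow many values of $k$ at once.

\begin{theorem}\label{kstrong}
Suppose that $K=K(x)\geq1$ and $K=x^{o(1)}$. The number of $n\leq x$ which are $k$-strong Giuga numbers for at least one $k\leq K$ is at most $x^{1/2}/L(x)^{1/2+o(1)}$.
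\end{theorem}
\begin{proof}
Let $y=(K^3L(x))^9$, so that $y=x^{o(1)}$. The integers with $\lambda(n)\leq y$ are covered by \eqref{small}, which applies to all Giuga numbers.

For the others, fix $k\leq K$ and put
\[
\lambda_k(d)=\frac{\lambda(d)}{\gcd(\lambda(d),k)}\geq\frac{\lambda(d)}k.
\]
If $n$ is $k$-strong and $d\mid n$, then $\lambda_k(d)\mid n-1$. As in Lemma \ref{class}, the $k$-strong multiples of $d$ lie in one class modulo $d^2\lambda_k(d)$. So at most one of them lies in $[1,x]$ when $d^2\lambda(d)\geq kx$. Moreover, if $P$ is a prime factor of a $k$-strong $n\leq x$, then $P^2\lambda_k(P)\mid n-P$, and so \eqref{cube} holds with $kx$ in place of $x$.

These two facts and Lemma \ref{dense} are all that the proof of Theorem \ref{large} requires. Running that proof with $kx$ in place of $x$ shows that there are $O((kx)^{1/2}y^{-1/18}\log x)$ $k$-strong numbers $n\leq x$ with $\lambda(n)>y$, with an absolute implied constant. The sum of these bounds over $k\leq K$ is
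\[
\ll K^{3/2}x^{1/2}y^{-1/18}\log x=\frac{x^{1/2}\log x}{L(x)^{1/2}}.\qedhere
\]
\end{proof}

\section{Remarks and a Conjecture}
By Theorems \ref{large} and \ref{few}, for each $0<\epsilon<1$ there is an $\eta>0$ such that all but $O(x^{1/2-\eta})$ of the counterexamples $n\leq x$ satisfy both
\[
\lambda(n)\leq x^\epsilon\qquad\text{and}\qquad\omega(n)>(\log x)^{1-\epsilon}.
\]
We have not been able to save a fixed power of $x$ for these remaining integers. The heuristic for Carmichael numbers in \cite{Pseudo} suggests that the exponent of $L(t)$ in Lemma \ref{lambda} cannot be raised above $1$. If so, an improvement of Theorem \ref{main} will have to show that most of the candidates $d$ in \eqref{reduce} divide no strong Giuga number up to $x$. The following consequence of Giuga's conjecture thus remains unproved.

\begin{conjecture}
There is a constant $\eta>0$ such that $G(x)\ll x^{1/2-\eta}$.
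\end{conjecture}

\end{document}
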